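\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\Cst}{\mathrm C^*}
\newcommand{\Sep}{\mathcal C}
\newcommand{\Loc}{\mathcal L}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Hilm}{\mathcal E}
\newcommand{\Toep}{\mathcal T}
\newcommand{\Cun}{\mathcal O}
\newcommand{\OK}{\mathbb O}
\newcommand{\Comp}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
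\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Kasparov theory as a localisation at Pimsner inclusions]{Kasparov theory as a Dwyer--Kan localisation at Pimsner inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stable $\infty$-category of Kasparov theory is the Dwyer--Kan localisation of the category of separable C*-algebras at the inclusions into Toeplitz algebras of correspondences. For simple nuclear C*-algebras, inverting the maps $A\to A\otimes\Cun_\infty\otimes\Comp$ already produces the mapping spaces of Kasparov theory, up to one isolated point.
\end{abstract}
\maketitle

\section{Introduction}

Kasparov's bivariant K-theory is a category whose objects are the separable $\Cst$-algebras. Higson~\cite{Higson87,Higson88} characterised it as the target of the universal stable, split exact functor to an additive category. Land and Nikolaus~\cite{LN} refined it to a stable $\infty$-category~$\KK$ by taking the Dwyer--Kan localisation at all KK-equivalences, and Bunke, Engel and Land~\cite{BEL} did the same equivariantly. Bunke~\cite{Bunke} showed that it suffices to invert the homotopy equivalences, the stabilisation maps and Cuntz's maps $qA\to A$. Burgstaller~\cite{Burgstaller} presented the underlying additive category by generators and relations.

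Meyer~\cite{Meyer25} recently computed the Dwyer--Kan localisation at the corner embeddings. It is the bicategory of proper $\Cst$-correspondences. So its mapping spaces are nerves of discrete groupoids, whereas those of~$\KK$ are Bott periodic infinite loop spaces. One of his motives was to clarify how these two localisations are related. We ask what has to be inverted to get from the first to the second. We give two answers, and neither mentions homotopies, exact sequences or addition.

Pimsner~\cite{Pimsner} proved that the inclusion of~$A$ into the Toeplitz algebra of a correspondence over~$A$ is a KK-equivalence. Our first theorem is a converse: a functor to any $\infty$-category that inverts these inclusions inverts all KK-equivalences. Thus Pimsner's theorem on its own is a universal property of~$\KK$.

Our second theorem lies deeper. Besides stabilisation, it uses only the trivial correspondence $A\otimes\ell^2$, whose Toeplitz algebra is $A\otimes\Cun_\infty$. That is, we replace the compact operators~$\Comp$ in Meyer's setting by $\Cun_\infty\otimes\Comp$. The resulting localisation is not additive and not homotopy invariant, because it remembers ideal lattices. We compute all its mapping spaces out of a simple nuclear $\Cst$-algebra. They are disjoint unions of mapping spaces of~$\KK$, indexed by certain ideals in the target. For instance, the mapping space from~$\C$ to itself is $\Z\times B\mathrm U$ with one extra point, although the category that we localise carries no topology. As a consequence, the whole $\infty$-category~$\KK$ of nuclear $\Cst$-algebras appears inside this localisation. Every functor that does not notice tensoring with $\Cun_\infty\otimes\Comp$ factors through Kasparov theory on simple nuclear $\Cst$-algebras and nonzero homomorphisms.

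The Kirchberg--Phillips Theorem identifies the homotopy groups of suitable \emph{topological} spaces of homomorphisms with KK-groups (see~\cite{Phillips} and also~\cite{Dadarlat}). We use this in the last step. Our work is to show that the discrete localisation recovers the topology. The closest earlier results are the automatic homotopy invariance theorems of Higson~\cite{Higson88} and of Corti\~nas and Phillips~\cite{CP}. Both concern split exact functors to Abelian groups. We have neither exactness nor subtraction. Instead, we find a relation $\ev_0+j=\ev_1+j$ between the evaluation maps on $C[0,1]$, and we remove~$j$ from it using Izumi's classification of Rohlin actions on~$\Cun_2$.

Neither theorem computes new KK-groups, and neither uses or decides the Universal Coefficient Theorem. In the final section, we give some variants and explain a limitation of the second theorem.

\section{Localisations of the category of $\Cst$-algebras}

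Let $\Sep$ be the category of separable $\Cst$-algebras and all $^*$-homomorphisms, briefly called homomorphisms. From now on, all $\Cst$-algebras are separable, Hilbert modules are countably generated, and tensor products are minimal. Simple $\Cst$-algebras are nonzero. We model $\infty$-categories by quasi-categories and identify a category with its nerve.

The Dwyer--Kan localisation $\Sep\to\Loc$ at a class~$W$ of homomorphisms is characterised as follows. For any quasi-category~$\mathcal D$, restriction identifies $\Fun(\Loc,\mathcal D)$ with the full subcategory of $\Fun(\Sep,\mathcal D)$ of functors that invert~$W$ (see \cite[Section~7.1]{Cisinski}). The homotopy category~$\Ho$ of~$\Loc$ is the ordinary localisation. We use the same name for a homomorphism and its image in~$\Ho$.

Let $\KK$ be the localisation at the KK-equivalences. It is stable, its homotopy category is Kasparov's category, and semisplit extensions give fibre sequences in it (see~\cite{LN,BEL}).

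The following lemma collects some standard arguments. Let $c_1,c_2\colon A\to M_2(A)$ be the two corner embeddings.

\begin{lemma}\label{lem:sums}
Assume that $w\oplus\id_C$ is invertible in~$\Ho$ for all $w\in W$ and all~$C$.
\begin{enumerate}
\item The zero algebra is a zero object of~$\Loc$, and $A\oplus B$ is a product in~$\Loc$.
\end{enumerate}
Assume also that $c_1$ is invertible in~$\Ho$ for all~$A$.
\begin{enumerate}
\setcounter{enumi}{1}
\item If $f\colon A\to B$ is a homomorphism and $v$ is a partial isometry in the multiplier algebra of~$B$ with $v^*vf(a)=f(a)$ for all~$a$, then $vfv^*=f$ in~$\Ho$.
\item The direct sum is a biproduct in~$\Ho$. So the sets $\Ho(A,B)$ are commutative monoids and composition is biadditive. The sum of two homomorphisms $f,g$ is $c_1^{-1}\circ\diag(f,g)$. It is their pointwise sum if they have orthogonal images.
\end{enumerate}
\end{lemma}

\begin{proof}
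The localisation of $\Sep\times\Sep$ at the arrows $(w,\id)$ and $(\id,w)$ is $\Loc\times\Loc$. So the diagonal functor and its right adjoint~$\oplus$ descend to the localisations, together with the unit and counit of adjunction. The same applies to the two adjunctions that express that~$0$ is a zero object. This proves~(1).

Let $u$ be a unitary multiplier of~$B$. Then $\Ad(1\oplus u)\circ c_1=c_1$ implies $\Ad(1\oplus u)=\id$ in~$\Ho$. Since $c_2$ is invertible as well and $\Ad(1\oplus u)\circ c_2=c_2\circ\Ad(u)$, we get $\Ad(u)=\id$. In particular, $c_1=c_2$. The unitary $\bigl(\begin{smallmatrix}v&1-vv^*\\1-v^*v&v^*\end{smallmatrix}\bigr)$ conjugates $c_1\circ f$ to $c_1\circ vfv^*$. This proves~(2).

The arrows $\nabla=c_1^{-1}\circ\diag\colon A\oplus A\to A$ are natural for homomorphisms and hence for arrows in~$\Ho$. Put $f+g=\nabla\circ(f,g)$. This operation has the unit~$0$ because $c_1=c_2$, and composition distributes over it. The inclusions~$i_k$ and projections~$p_k$ of a direct sum satisfy $i_1p_1+i_2p_2=\id$, as we see by composing with $p_1$ and~$p_2$. So $\oplus$ is a biproduct with codiagonal~$\nabla$. Two orthogonal homomorphisms combine to a homomorphism $A\oplus A\to B$, which gives the last claim.
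\end{proof}

\section{Pimsner-stable and $\Cun_\infty$-stable functors}

An $A,B$-correspondence is a Hilbert $B$-module with a nondegenerate left action of~$A$ by adjointable operators. It need not be proper. Let $\Hilm$ be an $A,A$-correspondence. A representation of~$\Hilm$ in a $\Cst$-algebra~$R$ consists of a homomorphism $\pi\colon A\to R$ and a linear map $t\colon\Hilm\to R$ with $t(\xi)^*t(\eta)=\pi\langle\xi,\eta\rangle$ and $\pi(a)t(\xi)=t(a\xi)$. The \emph{Toeplitz algebra} $\Toep_\Hilm$ is generated by the universal representation, which we write as $a\mapsto a$, $\xi\mapsto T_\xi$. It acts faithfully on the Fock module $\mathcal F_\Hilm=\bigoplus_{n\ge0}\Hilm^{\otimes n}$ (see \cite[Section~6]{Katsura}).

Let $\OK=\Cun_\infty\otimes\Comp$ and $p=1\otimes E_{00}\in\OK$. Define
\[
\iota_A\colon A\to A\otimes\OK,\qquad a\mapsto a\otimes p.
\]

\begin{definition}
We call $A\to\Toep_\Hilm$ a \emph{Pimsner inclusion} if $\Hilm$ is full and the left action on it is injective. A functor from~$\Sep$ to a quasi-category is \emph{Pimsner-stable} if it inverts all Pimsner inclusions. It is \emph{$\Cun_\infty$-stable} if it inverts~$\iota_A$ for all~$A$.
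\end{definition}

\begin{example}\label{ex:ideals}
The functor $\Sep\to\KK$ is Pimsner-stable by \cite[Theorem~4.4]{Pimsner}. It is $\Cun_\infty$-stable because $A\to A\otimes\Cun_\infty$ is a Pimsner inclusion.

Let $\mathbb I(A)$ be the set of closed ideals in~$A$, and let a homomorphism map an ideal to the ideal generated by its image. The functor~$\mathbb I$ is $\Cun_\infty$-stable because $\OK$ is simple and nuclear. It is not homotopy invariant.
\end{example}

The hypotheses on~$\Hilm$ in the definition are those of~\cite{Pimsner}. They make no difference:

\begin{lemma}\label{lem:all}
A Pimsner-stable functor inverts $A\to\Toep_\Hilm$ for every $A,A$-correspondence~$\Hilm$.
\end{lemma}

\begin{proof}
The correspondence $\Hilm\oplus A$ over~$A$ is full with an injective left action. So is the correspondence $\mathcal X=\mathcal F_\Hilm\otimes_A\Toep_\Hilm$ over~$\Toep_\Hilm$. A representation of $\Hilm\oplus A$ in~$R$ is a homomorphism $\pi\colon\Toep_\Hilm\to R$ together with a linear map $t\colon A\to R$ such that
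\[
t(a)^*t(b)=\pi(a^*b),\qquad \pi(a)t(b)=t(ab),\qquad \pi(T_\xi)^*t(b)=0.
\]
These relations imply that
\[
(\xi_1\otimes\dots\otimes\xi_n\cdot b)\otimes x\mapsto\pi(T_{\xi_1}\cdots T_{\xi_n})\,t(b)\,\pi(x)
\]
and~$\pi$ form a representation of~$\mathcal X$. Conversely, a representation of~$\mathcal X$ gives such a map~$t$ by restriction to $A\subseteq\Toep_\Hilm\cong A\otimes_A\Toep_\Hilm\subseteq\mathcal X$. The two constructions are inverse to each other. So $\Toep_{\mathcal X}\cong\Toep_{\Hilm\oplus A}$. In $A\to\Toep_\Hilm\to\Toep_{\mathcal X}$, the second map and the composite are therefore Pimsner inclusions.
\end{proof}

\begin{theorem}\label{the:Pimsner}
Let $\mathcal D$ be a quasi-category. Restriction along $\Sep\to\KK$ is an equivalence from $\Fun(\KK,\mathcal D)$ to the full subcategory of Pimsner-stable functors in $\Fun(\Sep,\mathcal D)$.
\end{theorem}

Let $\Loc_\infty$ be the Dwyer--Kan localisation of~$\Sep$ at the maps~$\iota_A$. Example~\ref{ex:ideals} gives a functor $\Loc_\infty\to\KK$. Let $\mathbb I_c(B)$ be the set of ideals $J\subseteq B$ for which $J\otimes\OK$ contains a full projection. This includes $J=0$.

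\begin{theorem}\label{the:Cuntz}
Let $A$ be simple and nuclear and let $B$ be arbitrary. There is a homotopy equivalence
\[
\Map_{\Loc_\infty}(A,B)\simeq\bigsqcup_{J\in\mathbb I_c(B)}\Map_\KK(A,J).
\]
It turns the canonical map to $\Map_\KK(A,B)$ into the map induced by the inclusions $J\subseteq B$.
\end{theorem}

\begin{corollary}\label{cor:nuclear}
The simple nuclear $\Cst$-algebras and the nonzero arrows between them form a subcategory of~$\Loc_\infty$. The functor to~$\KK$ is an equivalence from it to the full subcategory $\KK^{\mathrm{nuc}}$ of nuclear $\Cst$-algebras. Hence the restriction of any $\Cun_\infty$-stable functor to simple nuclear $\Cst$-algebras and nonzero homomorphisms factors through $\KK^{\mathrm{nuc}}$.
\end{corollary}

\begin{proof}
If $B$ is simple, then $B\otimes\Cun_\infty$ is purely infinite and simple (see \cite[Section~4.1]{Rordam}). So $\mathbb I_c(B)=\{0,B\}$. The proof of the theorem shows that an arrow belongs to the summand for~$J$ if it maps $A\in\mathbb I(A)$ to~$J$. Hence the nonzero arrows are closed under composition and form the space $\Map_\KK(A,B)$. Every nuclear $\Cst$-algebra is KK-equivalent to a simple nuclear one by \cite[Proposition~8.4.5]{Rordam}.
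\end{proof}

\section{Proof of the first theorem}

Let $\Ho$ be the ordinary localisation of~$\Sep$ at the Pimsner inclusions. It suffices to show that all KK-equivalences are invertible in~$\Ho$. Then a functor is Pimsner-stable if and only if it inverts the KK-equivalences, and the theorem follows from the definition of~$\KK$.

If we view a correspondence~$\Hilm$ over~$A$ as one over $A\oplus C$, its Toeplitz algebra becomes $\Toep_\Hilm\oplus C$. By Lemma~\ref{lem:all}, the first part of Lemma~\ref{lem:sums} applies.

Now view an $A,B$-correspondence~$\Hilm$ with left action~$\varphi$ as a correspondence over $A\oplus B$. Then $\Hilm\otimes\Hilm=0$. The Fock module is $A\oplus\Hilm\oplus B$, and the faithful representation on it gives
\begin{equation}\label{eq:triangular}
\Toep_\Hilm=\bigl\{(a,\,x+\diag(\varphi(a),0)) : a\in A,\ x\in\Comp(\Hilm\oplus B)\bigr\}.
\end{equation}
The inclusion of $A\oplus B$ is $(a,b)\mapsto(a,\diag(\varphi(a),b))$. It is invertible in~$\Ho$ by Lemma~\ref{lem:all}.

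\begin{lemma}\label{lem:corner}
The corner embeddings $B\to\Comp(\Hilm\oplus B)$ for Hilbert $B$-modules~$\Hilm$ are invertible in~$\Ho$. So are the inclusions of full hereditary subalgebras.
\end{lemma}

\begin{proof}
Take $A=\Comp(\Hilm)$ in~\eqref{eq:triangular}. We get an isomorphism $A\oplus B\to A\oplus\Comp(\Hilm\oplus B)$ in~$\Ho$ that commutes with the projections to~$A$. Since $\oplus$ is a product and $0$ is a zero object, the second summands are kernels of these projections in~$\Ho$. The isomorphism induced between them is the corner embedding.

Let $C\subseteq B$ be full and hereditary and let $X=\overline{CB}$. The linking algebra $\Lambda=\bigl(\begin{smallmatrix}C&X\\X^*&B\end{smallmatrix}\bigr)$ is equal to both $\Comp(X\oplus B)$ and $\Comp(C\oplus X^*)$. So $B\to\Lambda$ and $C\to\Lambda$ are invertible. Since $B\to\Lambda\subseteq M_2(B)$ is~$c_2$, the inclusion of~$\Lambda$ is invertible. Therefore, so is $C\to\Lambda\subseteq M_2(B)$. This is the inclusion $C\subseteq B$ followed by~$c_1$.
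\end{proof}

So all of Lemma~\ref{lem:sums} applies to~$\Ho$.

\begin{lemma}\label{lem:split}
Let $0\to I\xrightarrow{i}B\to A\to0$ be an extension that splits by a homomorphism~$s$. Then $sp_1+ip_2\colon A\oplus I\to B$ is invertible in~$\Ho$.
\end{lemma}

\begin{proof}
Let $\Hilm=\overline{s(A)I}$, which is an $A,I$-correspondence. The Hilbert $B$-module $\overline{s(A)B}\oplus I$ is full. So its compact operators form a full hereditary subalgebra
\[
C=\begin{pmatrix}s(A)+\Comp(\Hilm)&\Hilm\\ \Hilm^*&I\end{pmatrix}\subseteq M_2(B).
\]
The quotient map to~$A$ and the action on the ideal $\Comp(\Hilm\oplus I)$ identify~$C$ with the Toeplitz algebra in~\eqref{eq:triangular}. By Lemmas~\ref{lem:all} and~\ref{lem:corner}, the composite $A\oplus I\to C\subseteq M_2(B)$ is invertible. It maps $(a,x)$ to $\diag(s(a),x)$. So it is $c_1\circ(sp_1+ip_2)$.
\end{proof}

Apply this lemma to $B=A\oplus A$ with the first summand as ideal and the diagonal as section. It says that $\bigl(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\bigr)$ is an automorphism of $A\oplus A$ in~$\Ho$. Hence there are $x,y\in\Ho(A,A)$ with $x+y=0$ and $x=\id_A$. Thus $\Ho$ is an additive category, and the functor $\Sep\to\Ho$ is stable and split exact. Such a functor is homotopy invariant by \cite[Theorem~3.2.2]{Higson88}, and then it factors through Kasparov's category by~\cite{Higson87} (see also~\cite{MeyerSurvey}). So it inverts the KK-equivalences. This finishes the proof of Theorem~\ref{the:Pimsner}.

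\section{Proof of the second theorem}

In this section, $\Ho$ is the homotopy category of~$\Loc_\infty$. We use the following known results. See~\cite{Rordam} for (K1) and (K2), which are due to Cuntz and to Kirchberg and Phillips.
\begin{itemize}
\item[(K1)] Nonzero projections in~$\OK$ are classified up to Murray--von Neumann equivalence by $K_0(\OK)=\Z\cdot[p]$, and all classes occur.
\item[(K2)] $\Cun_n\cong\Cun_n\otimes\Cun_n\cong\Cun_n^{\otimes\infty}$ for $n=2,\infty$. If $A$ is unital, simple and nuclear, then $A\otimes\Cun_2\cong\Cun_2$.
\item[(K3)] If $N$ is nuclear, then every class in $\KK_0(N,\OK)$ comes from a homomorphism (Kirchberg; see \cite[Theorem~A]{Gabe}).
\item[(K4)] Let $A$ be unital, simple and nuclear and let $D$ be unital. Then the homotopy classes of homomorphisms $f\colon A\to D\otimes\OK$ with full $f(1)$ map bijectively onto $\KK_0(A,D)$ (\cite[Theorem~4.1.1]{Phillips}).
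\item[(K5)] Let $\alpha$ and~$\beta$ be outer actions of a finite group on unital, simple, nuclear $\Cst$-algebras. Then $\id_{\Cun_2}\otimes\alpha$ and $\id_{\Cun_2}\otimes\beta$ have the Rohlin property and are conjugate (\cite[Section~4]{Izumi}).
\item[(K6)] Unital endomorphisms of~$\Cun_\infty$ are homotopic to the identity (\cite{DW}). Hence $\OK\to\OK\otimes\OK$, $x\mapsto p\otimes x$, is a homotopy equivalence.
\end{itemize}

\begin{lemma}\label{lem:basic}
Lemma~\textup{\ref{lem:sums}} applies to~$\Loc_\infty$, and $B\to B\otimes\Cun_\infty$ is invertible in~$\Ho$. Every arrow $A\to B$ in~$\Ho$ is of the form $\iota_B^{-1}f$ for a homomorphism $f\colon A\to B\otimes\OK$.
\end{lemma}

\begin{proof}
The three composable maps $\iota_A\oplus\id_B$, $\id_{A\otimes\OK}\oplus\iota_B$ and $\iota_{A\otimes\OK}\oplus\id_{B\otimes\OK}$ have the consecutive composites $\iota_{A\oplus B}$ and $\iota_{(A\otimes\OK)\oplus B}$. So all three are invertible.

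There are isomorphisms $M_2\otimes\OK\cong\OK$ and $\Cun_\infty\otimes\OK\cong\OK$ that map $E_{00}\otimes p$ and $1\otimes p$ to~$p$. So both $c_1\colon B\to M_2(B)$ and $B\to B\otimes\Cun_\infty$ become isomorphic to~$\iota_B$ when followed by~$\iota$. Hence they are invertible.

Choose an isomorphism $\mu\colon\OK\otimes\OK\to\OK$ with $\mu(p\otimes p)=p$. The arrows of the form $\iota^{-1}f$ include all homomorphisms and all~$\iota_B^{-1}$. They are closed under composition because
\[
\iota_C^{-1}g\circ\iota_B^{-1}f=\iota_C^{-1}\circ(\id_C\otimes\mu)(g\otimes\id_\OK)f.\qedhere
\]
\end{proof}

The functor $B\otimes{-}$ descends to~$\Ho$ and preserves direct sums. So it preserves sums of arrows. By~(K1), a nonzero projection in~$\OK$ of class $n\in\Z$ gives an arrow $\langle n\rangle\in\Ho(\C,\C)$ that depends only on~$n$. These arrows satisfy $\langle n\rangle+\langle m\rangle=\langle n+m\rangle$, $\langle n\rangle\langle m\rangle=\langle nm\rangle$ and $\langle1\rangle=1$. We tensor them with~$B$ to get endomorphisms of~$B$, which commute with all arrows in~$\Ho$. The arrow $q=\langle0\rangle$ is not the zero arrow. It satisfies
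\begin{equation}\label{eq:q}
1+q=1,\qquad q+q=q,\qquad q^2=q,\qquad 1+\langle-1\rangle=q.
\end{equation}
So $q$ measures the failure of subtraction in~$\Ho$. The next two propositions determine how it acts on the mapping spaces.

Let $A$ be simple and nuclear. Then $A\otimes\Cun_\infty$ contains a nonzero projection. If $A_0$ is the corresponding corner, then $A\otimes\OK\cong A_0\otimes\Comp$ by Brown's stable isomorphism theorem. Tensoring with~$\Cun_\infty$ gives $A\otimes\OK\cong A_0\otimes\OK$. So $A$ and~$A_0$ are equivalent in~$\Loc_\infty$. We may therefore assume from now on that \emph{$A$ is unital, simple and nuclear}. Let
\[
M(B)=\Map_{\Loc_\infty}(A,B).
\]

By Example~\ref{ex:ideals}, an arrow $x\in\Ho(A,B)$ maps $A\in\mathbb I(A)$ to an ideal $\supp(x)\subseteq B$, its \emph{support}. If $x=\iota_B^{-1}f$, then $\supp(x)\otimes\OK$ is the ideal generated by~$f(1)$. Hence $\supp(x)\in\mathbb I_c(B)$ and $\supp(x+y)=\supp(x)+\supp(y)$.

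\begin{lemma}\label{lem:flip}
The automorphism of $\Cun_2\otimes\Cun_2\otimes\Cun_2$ that exchanges the last two factors is the identity in~$\Ho$.
\end{lemma}

\begin{proof}
Let $\sigma_n$ be the flip on $\Cun_n\otimes\Cun_n$ for $n=2,\infty$. By~(K2), $\Cun_n$ contains a central sequence of projections $r_k\ne0,1$. The sequence $r_k\otimes1$ is central, and $\lVert r_k\otimes1-1\otimes r_k\rVert=1$. So $\sigma_n$ is outer. By~(K5), $\id_{\Cun_2}\otimes\sigma_2$ is conjugate to $\id_{\Cun_2}\otimes\sigma_\infty$. The latter fixes the embedding $x\mapsto x\otimes1\otimes1$ of~$\Cun_2$, which is invertible in~$\Ho$ by Lemma~\ref{lem:basic}. So it is the identity in~$\Ho$.
\end{proof}

We now use the flip to move a homomorphism into an auxiliary tensor factor. This idea is familiar from the theory of approximately inner flips~\cite{ER}. Lemma~\ref{lem:flip} allows us to use it without approximation.

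\begin{proposition}\label{pro:support}
If $x,y\in\Ho(A,B)$ have the same support, then $qx=qy$.
\end{proposition}

\begin{proof}
Replacing $B$ by $B\otimes\OK$, we may assume that $x$ and~$y$ are homomorphisms $f,g\colon A\to B$. Let $E=A\otimes\Cun_2\cong\Cun_2$ and let $\lambda(a)=a\otimes1\in E$. By Lemma~\ref{lem:flip}, the homomorphisms $a\mapsto1\otimes\lambda(a)\otimes1$ and $a\mapsto1\otimes1\otimes\lambda(a)$ into $E\otimes E\otimes E$ are equal in~$\Ho$. We apply $f\otimes\id_{\Cun_2}$ to the middle factor and reorder the factors. With $E'=E\otimes\Cun_2$, this shows that
\begin{equation}\label{eq:moved}
a\mapsto f(a)\otimes1\otimes1\qquad\text{and}\qquad a\mapsto f(1)\otimes1\otimes\lambda(a)
\end{equation}
are equal in $\Ho(A,B\otimes E'\otimes E)$. The same holds for~$g$.

Let $e_f$ and~$e_g$ be the Murray--von Neumann classes of $f(1)\otimes1$ and $g(1)\otimes1$ over $B\otimes E'$. They satisfy $2e_f=e_f$ and $2e_g=e_g$. Since $f(1)$ and~$g(1)$ generate the same ideal, there are $n\ge1$ and a class~$r$ with $e_g+r=ne_f=e_f$. Then $e_g+e_f=e_f$. By symmetry, $e_f=e_g$. By Lemma~\ref{lem:sums}, the second map in~\eqref{eq:moved} does not change in~$\Ho$ if we replace $f$ by~$g$. So $f\otimes1\otimes1=g\otimes1\otimes1$ in~$\Ho$.

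Finally, $E'\otimes E\cong\Cun_2$ embeds into~$\OK$ by~(K1), and its unit goes to a nonzero projection of class~$0$. Composing with this embedding gives $qf=qg$.
\end{proof}

The functor~$M$ preserves finite products by Lemma~\ref{lem:sums}. So $M(B)$ is a commutative monoid in the homotopy category of spaces. Arrows in~$\Ho$ induce additive maps, and sums of arrows induce sums of maps. In particular, the self-map~$q$ of $M(B)$ satisfies~\eqref{eq:q} up to homotopy.

\begin{proposition}\label{pro:null}
The map $q\colon M(B)\to M(B)$ is homotopic to a constant map on each connected component.
\end{proposition}

\begin{proof}
Let $Y$ be a component and $y\in Y$. Let $G=\pi_n(Y,y)\rtimes\pi_1(Y,y)$ for some $n\ge2$. Maps of connected spaces induce homomorphisms between such groups. Up to conjugacy, these depend only on the free homotopy class. Since $1+q+q=1$, there is a map
\[
\Theta\colon Y\times Y\times Y\to Y,\qquad(x,u,v)\mapsto x+qu+qv.
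\]
It induces a homomorphism $G^3\to G$. Equivalently, we get three homomorphisms $\alpha,\beta,\gamma\colon G\to G$ whose images commute with each other.

The restriction of~$\Theta$ to the diagonal is homotopic to the identity. So $g\mapsto\alpha(g)\beta(g)\gamma(g)$ is an inner automorphism of~$G$. Since it is surjective, $\beta(G)$ is normal. Since $\Theta$ is symmetric in $u,v$ up to homotopy, $\gamma$ is conjugate to~$\beta$. Thus $\gamma(G)=\beta(G)$. This subgroup commutes with all three images and is therefore central. It follows that $\gamma=\beta$.

By~\eqref{eq:q}, both $u\mapsto\Theta(y,u,u)$ and $u\mapsto\Theta(y,u,y)$ are homotopic to $u\mapsto y+qu$. Hence $\beta(g)^2=\beta(g)$ for all~$g$. So $\beta$ is trivial and $\alpha$ is bijective. As $n$ is arbitrary, we have proved the following for each component~$Y$ and each $y\in Y$:
\begin{itemize}
\item[(a)] the map $Y\to Y$, $u\mapsto y+qu$, vanishes on all homotopy groups;
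\item[(b)] the map $Y\to Y$, $x\mapsto x+qy$, is a homotopy equivalence.
\end{itemize}

Let $Z$ be the component of~$qy$. Composing~(a) with~$q$ shows that $Y\to Z$, $u\mapsto qu+qy$, vanishes on homotopy groups. By~(b) for $qy\in Z$, adding~$qy$ is a self-equivalence of~$Z$. So $q\colon Y\to Z$ vanishes on homotopy groups. This applies to $q\colon Z\to Z$ as well, so that the mapping telescope of $Z\xrightarrow{q}Z\xrightarrow{q}\cdots$ is contractible. A homotopy $q^2\simeq q$ extends $q\colon Z\to Z$ over this telescope. So $q|_Z$ is null-homotopic, and so is $q|_Y\simeq q|_Z\circ q|_Y$.
\end{proof}

The next lemma is where the topology of the interval enters.

\begin{lemma}\label{lem:interval}
There is $j\in\Ho(C[0,1],\C)$ with $\ev_0+j=\ev_1+j$.
\end{lemma}

\begin{proof}
Let $\Toep$ be the classical Toeplitz algebra, with generating isometry~$S$ and symbol map $\sigma\colon\Toep\to C(\mathbb T)$, $\sigma(S)=z$. Let $N$ be the $\Cst$-algebra of all triples
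\[
(x_0,g,x_1)\in\Toep\oplus C([0,1]\times\mathbb T)\oplus\Toep
\]
with $\sigma(x_0)(z)=g(0,z)$ and $\sigma(x_1)(\bar z)=g(1,z)$. It contains the elements
\[
v=(S,z,S^*),\qquad e_0=(1-SS^*,0,0),\qquad e_1=(0,0,1-SS^*),
\]
which satisfy $vv^*=1-e_0$ and $v^*v=1-e_1$. The formula $c(f)=(f(0),f\otimes1,f(1))$ embeds $C[0,1]$ into the centre of~$N$, and $c(f)e_k=f(k)e_k$ for $k=0,1$. Put $j_0(f)=c(f)(1-e_0-e_1)$. Then
\begin{equation}\label{eq:shift}
v\bigl(f(0)e_0+j_0(f)\bigr)v^*=vc(f)v^*=f(1)e_1+j_0(f).
\end{equation}

The algebra~$N$ is an extension of $C([0,1]\times\mathbb T)$ by $\Comp\oplus\Comp$. The index map sends the generator~$[z]$ to $[e_1]-[e_0]$. So $K_0(N)$ is free with the basis $[1]$ and $[e_0]=[e_1]$. Being of type~I, $N$ satisfies the Universal Coefficient Theorem. Together with~(K3), this gives a homomorphism $\rho\colon N\to\OK$ with $[\rho(e_0)]=[\rho(e_1)]=[p]$. Both $\rho(e_k)$ are equivalent to~$p$ by~(K1). So $f\mapsto f(k)\rho(e_k)$ is equal to $\iota_\C\circ\ev_k$ in~$\Ho$. Now \eqref{eq:shift} and Lemma~\ref{lem:sums} give the claim for $j=\iota_\C^{-1}\rho j_0$.
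\end{proof}

We may tensor this relation with any~$B$. For an additive functor, we may then cancel~$j$. This gives a version of Higson's theorem without split exactness:

\begin{corollary}
An $\Cun_\infty$-stable functor from~$\Sep$ to an additive category that preserves finite direct sums is homotopy invariant.\qed
\end{corollary}

There is no cancellation in $M(B)$. The two propositions above replace it.

\begin{proposition}\label{pro:homotopy}
The functor~$M$ inverts homotopy equivalences.
\end{proposition}

\begin{proof}
It suffices to show that $\ev_0,\ev_1\colon B\otimes C[0,1]\to B$ induce homotopic maps. We write~$j$ for $\id_B\otimes j$. Adding $\langle-1\rangle j$ to the relation in Lemma~\ref{lem:interval} gives $\ev_0+qj=\ev_1+qj$. So it remains to prove $M(\ev_k+qj)\simeq M(\ev_k)$ for $k=0,1$.

Represent $x\in\Ho(A,B\otimes C[0,1])$ by a homomorphism~$f$ as in Lemma~\ref{lem:basic}. Then $f(1)$ is a continuous path of projections in $B\otimes\OK$. They all generate the same ideal $J\otimes\OK$. Hence $\supp(\ev_kx)=J$ and $\supp(jx)\subseteq J$. Proposition~\ref{pro:support} gives $q(\ev_k+j)x=q\,\ev_kx$. Thus $M(q(\ev_k+j))$ and $M(q\,\ev_k)$ agree on~$\pi_0$. By Proposition~\ref{pro:null}, both are null-homotopic on each component. So they are homotopic. Using $1+q=1$ twice, we get
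\[
M(\ev_k+qj)\simeq M(\ev_k)+M(q(\ev_k+j))\simeq M(\ev_k)+M(q\,\ev_k)\simeq M(\ev_k).\qedhere
\]
\end{proof}

Let $\underline{\Hom}(A,B)$ be the space of homomorphisms with the topology of pointwise norm convergence.

\begin{proposition}\label{pro:top}
There is a natural equivalence $\underline{\Hom}(A,B\otimes\OK)\simeq M(B)$, which maps $f$ to $\iota_B^{-1}f$.
\end{proposition}

\begin{proof}
We use the usual singular construction. For a functor~$F$ from~$\Sep$ to the $\infty$-category of spaces, let
\[
TF(B)=\colim_{[n]\in\Delta^{\mathrm{op}}}F(B\otimes C(\Delta^n)\otimes\OK).
\]
The maps $b\mapsto b\otimes1\otimes p$ induce $\eta_F\colon F\to TF$. This is an equivalence if $F$ is $\Cun_\infty$-stable and inverts homotopy equivalences. So $\eta_M$ is an equivalence by Proposition~\ref{pro:homotopy}.

Let $h=\Hom(A,{-})$, with discrete values. Then $Th(B)$ is the singular complex of $\underline{\Hom}(A,B\otimes\OK)$. This functor inverts homotopy equivalences, and it is $\Cun_\infty$-stable by~(K6). So $\eta_{Th}$ is an equivalence. So is $T\eta_h$, which differs from $\eta_{Th}$ by the automorphism of~$TTh$ that exchanges the two groups of tensor factors.

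Let $u\colon h\to M$ be the canonical map. The Yoneda Lemma for~$\Loc_\infty$ gives $a\colon M\to Th$ with $au\simeq\eta_h$. Then $Ta\circ Tu\simeq T\eta_h$ is an equivalence. The endomorphism $\eta_M^{-1}\circ Tu\circ a$ of~$M$ fixes~$\id_A$, so that it is homotopic to the identity by the Yoneda Lemma. Thus $Tu$ has a left and a right inverse, and $\eta_M^{-1}\circ Tu\colon Th\to M$ is the desired equivalence.
\end{proof}

We now finish the proof of Theorem~\ref{the:Cuntz}. Let $M_J(B)\subseteq M(B)$ be the union of the components with support~$J$. Then $M(B)$ is the disjoint union of the spaces $M_J(B)$ for $J\in\mathbb I_c(B)$. A homomorphism $A\to B\otimes\OK$ with support~$J$ takes values in $J\otimes\OK$. So $M_J(J)\to M_J(B)$ is an equivalence by Proposition~\ref{pro:top}. It remains to prove that the canonical map
\[
\kappa\colon M_J(J)\to\Map_\KK(A,J)
\]
is an equivalence. This is clear for $J=0$, so let $J\ne0$.

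Let $X$ be a finite simplicial complex. For a functor~$F$ that inverts homotopy equivalences, restriction to the simplices~$\tau$ of~$X$ gives a map
\[
F(C(X,J))\to\lim_\tau F(C(\tau,J))\simeq F(J)^X,
\]
which is natural in~$F$. It is an equivalence for $F=M$ by Proposition~\ref{pro:top}. It is one for $F=\Map_\KK(A,{-})$ by induction over the simplices, because restriction to a subcomplex is a semisplit surjection. A projection in $C(X,J)\otimes\OK$ is full if and only if all its values are full. So $\kappa$ induces on free homotopy classes of maps from~$X$ the canonical map
\[
\{f\colon A\to C(X,J)\otimes\OK : f(1)\text{ is full}\}/\text{homotopy}\longrightarrow\KK_0(A,C(X,J)).
\]
Since $J\in\mathbb I_c(B)$, the algebra $C(X,J)\otimes\OK$ has a full unital corner~$D$. As above, it is isomorphic to $D\otimes\OK$. So the displayed map is bijective by~(K4).

Taking a point for~$X$ shows that $\kappa$ is bijective on~$\pi_0$. Now take spheres. An element of~$\pi_n$ that is freely null-homotopic is trivial, so that $\kappa$ is injective on~$\pi_n$. The target of~$\kappa$ is an infinite loop space, so that free and based homotopy classes agree in each of its components. Hence $\kappa$ is also surjective on~$\pi_n$. This finishes the proof of Theorem~\ref{the:Cuntz}.

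\section{Some variants of the main theorems}

Let $G$ be a second countable, locally compact group. All constructions in the proof of Theorem~\ref{the:Pimsner} are equivariant if we start with $G$-equivariant correspondences and equivariant sections. Lemma~\ref{lem:sums}.(2) is only needed there for invariant multipliers. Pimsner inclusions of equivariant correspondences are $\KK^G$-equivalences (see \cite[Remark~4.10]{Pimsner}). And $\KK^G$ is the universal split exact, $\Cst$-stable functor to an additive category (see~\cite{Thomsen,MeyerSurvey}). So the same proof gives the following.

\begin{theorem}
A functor from separable $G$-$\Cst$-algebras to a quasi-category inverts all $\KK^G$-equivalences if and only if it inverts the Pimsner inclusions of $G$-equivariant correspondences.
\end{theorem}

For countable~$G$, the localisation at these inclusions is therefore the stable $\infty$-category of~\cite{BEL}.

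If $B$ is nuclear, then all $\Cst$-algebras in the proof of Theorem~\ref{the:Cuntz} are nuclear. So this theorem and Corollary~\ref{cor:nuclear} remain true if we localise only the category of nuclear $\Cst$-algebras.

We may also localise~$\Sep$ at the maps $A\to A\otimes\Cun_2\otimes\Comp$. Lemmas~\ref{lem:basic} and~\ref{lem:flip} and Propositions~\ref{pro:support} and~\ref{pro:null} carry over with $\Cun_2\otimes\Comp$ instead of~$\OK$. Now $q=1$ because all nonzero projections in $\Cun_2\otimes\Comp$ are equivalent. So an arrow out of a simple nuclear $\Cst$-algebra~$A$ is determined by its support, and all components of the mapping space are contractible. The possible supports are the same as before because $\OK$ and $\Cun_2\otimes\Comp$ embed into each other. Thus the mapping space from $A$ to~$B$ is the discrete set $\mathbb I_c(B)$. In summary, the mapping spaces out of~$A$ are groupoids if we localise at~$\Comp$, unions of Kasparov spaces if we localise at $\Cun_\infty\otimes\Comp$, and sets if we localise at $\Cun_2\otimes\Comp$.

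The simplicity of~$A$ cannot be dropped from Theorem~\ref{the:Cuntz}. The evaluation maps $C[0,1]\to\C$ act differently on ideals, so that $\Map_{\Loc_\infty}(C[0,1],\C)$ has uncountably many components. We do not know a description of $\Map_{\Loc_\infty}(A,B)$ for general~$A$, not even for simple~$A$ that are not nuclear.

\end{document}
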